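\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{conj}[subsubsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exa}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}

\title{\large\textbf{Boundedness of Strong $\epsilon$-lc Complements on Threefolds}}
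\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Boundedness of $\epsilon$-log canonical complements on threefolds}

\subsection{Introduction}

A \textbf{complement}, in the sense of Shokurov, is a member of an anti-pluricanonical system with controlled singularities. This paper asks whether such a member can be found, with bounded index, without making the singularities any worse.

We work over $\C$. The log discrepancy of a divisor $E$ is written $a(E,X,B)$. A pair is $\epsilon$-lc if all its log discrepancies are at least $\epsilon$. In the notation $(X/P\in Z,B)$, the map $X\to Z$ is a projective contraction of normal varieties, $P$ is a closed point, and $Z$ is affine and may be shrunk around $P$. Such a pair is weak log Fano (WLF) if it is lc and $-(K_X+B)$ is nef and big over $Z$.

\begin{defn}[Complements]
Let $\lfloor B\rfloor=0$. An $(\epsilon,n)$-complement of $K_X+B$ over $P$ is a log divisor $K_X+B^+$ such that, over a neighbourhood of $P$,
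\begin{description}
\item[$\diamond$] $(X,B^+)$ is $\epsilon$-lc and $n(K_X+B^+)\sim0$;
\item[$\diamond$] $nB^+\ge\lfloor(n+1)B\rfloor$.
\end{description}
The second condition holds if $nB$ is integral and $B^+\ge B$.
\end{defn}

Birkar \cite{B04} recorded the following two conjectures of Shokurov. We state them for a fixed finite set $\Gamma\subset[0,1]\cap\Q$ of coefficients.

\begin{conj}[Weak $\epsilon$-lc complements]\label{weak}
Given $d$, $\Gamma$ and $\epsilon>0$, there are $n$ and $\epsilon'>0$ such that every $d$-dimensional $\epsilon$-lc WLF pair $(X/P\in Z,B)$ with $B\in\Gamma$ has an $(\epsilon',n)$-complement.
\end{conj}

\begin{conj}[Strong $\epsilon$-lc complements]\label{strong}
If $\epsilon<1$, one can take $\epsilon'=\epsilon$.
\end{conj}

In \cite{B04} the weak conjecture is proved for surfaces, with $B=0$ or, locally, with standard coefficients. That paper also sets out Shokurov's program, which links complements to the boundedness of Fano varieties, to minimal log discrepancies (mlds) and to the termination of flips. Several parts of the program are now theorems. Birkar proved the boundedness of lc complements and the BAB conjecture \cite{B19,B21}. Conjecture \ref{weak} was proved over curves by Birkar \cite{B23}, over surfaces by B.~Chen \cite{C}, and in general in the recent preprint \cite{O1}.

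The strong conjecture is left open in \cite{O1}. It is the version that controls the values of mlds and the Cartier indices of singularities. It is known for surfaces by G.~Chen and Han \cite{CH}. When $Z$ is a point it follows from BAB, see Filipazzi and Moraga \cite{FM}. Han, Liu and Luo \cite{HLL} treated terminal threefold germs. Its local three-dimensional case is one of the steps asked for in Shokurov's plan \cite[2.2]{B04}. We prove it for all threefold contractions.

\medskip
About this paper:
\begin{enumerate}
\item In 1.2 we list the results we quote and describe how to lower log discrepancies.
\item In 1.3 we prove two lemmas on surfaces.
\item In 1.4 and 1.5 we use arcs to study the mlds of threefold singularities (\textbf{theorem \ref{local}}).
\item In 1.6 we round log discrepancies to a fixed grid.
\item In 1.7 we construct sections at the divisors of smallest log discrepancy (\textbf{theorem \ref{sections}}).
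\item In 1.8 we prove the main results.
\item Section 2 says what remains open.
\end{enumerate}

The main results are the following.

\begin{thm}\label{main}
Conjecture \ref{strong} holds in dimension $3$. More precisely, let $0<\epsilon<1$ and let $\Gamma\subset[0,1]\cap\Q$ be finite. There is $n=n(\epsilon,\Gamma)$ such that every three-dimensional $\epsilon$-lc WLF pair $(X/P\in Z,B)$ with $B\in\Gamma$ has an $(\epsilon,n)$-complement over $P$ with $B^+\ge B$.
\end{thm}

For $\epsilon=1$ one has to exempt the components of $B^+$ themselves. The result is then a plurianticanonical form of Reid's general elephant conjecture.

\begin{thm}\label{canonical}
There is $n$ with the following property. If $X$ is a canonical threefold and $-K_X$ is nef and big over $Z$, then $(X,\frac1nD)$ is canonical near the fibre over $P$ for a general $D\in|-nK_X|$.
\end{thm}

See 1.8 for the proofs.

\begin{cor}
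Theorem \ref{main} holds for boundaries with standard coefficients $1-\frac1k$. Moreover, if $X=Z$ in that theorem and a divisor with centre $P$ has log discrepancy $\epsilon$, then $n(K_X+B)$ is Cartier at $P$.
\end{cor}

\begin{proof}
Only finitely many standard coefficients are at most $1-\epsilon$. In the second statement $B^+-B$ cannot pass through $P$.
\end{proof}

\begin{rem}[The method]
We start from the rounding process of \cite[1.7, 1.10]{B04}. One extracts a divisor whose log discrepancy is just above a prescribed value, lowers it to that value, and runs an anticanonical MMP. On surfaces the index eventually becomes bounded. On threefolds each round may call for new values, a difficulty pointed out in \cite[2.1, step 7]{B04}.

We do not try to bound the index everywhere. We fix one grid, determined by the original pair, and show that no value outside it is needed near the divisors of smallest log discrepancy (lemma \ref{wall} and proposition \ref{witness}). This is enough for the Angehrn--Siu method.

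Subsections 1.4 and 1.5 use several known ideas: limits of equations \cite{dFM}, the cone structure of contact loci \cite{EMY}, twisted arcs on hyperquotients \cite{NS}, and multiples of a weight vector as in the toric case \cite{Bo,Am}. The reduction to hyperquotients, and the study of a divisor whose discrepancy is separated from all the others, appear in \cite{J,HL}. Proposition \ref{arcs} is a statement of the kind proved for smooth threefolds by Kawakita \cite{Kk}.
\end{rem}

\begin{exa}
Take the surface singularity with graph $(3,2,\dots,2,4)$ from \cite[1.9]{B04}. Along the chain, the log discrepancies decrease linearly from about $\frac12$ to just above $\frac13$. The index is unbounded. Rounding to $\frac13$ starts at the $(-4)$-curve and spreads along almost the whole chain. So each step of the process is small, but the total change need not be.
\end{exa}

\subsection{Preliminaries}

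We use the MMP for varieties of Fano type, and the extraction of divisors with log discrepancy at most $1$, as in \cite{BCHM}. We also use the next two theorems. The first is the only result that we take from recent preprints.

\begin{thm}[\cite{O1,O2}]\label{OAI}
Let $(X/P\in Z,B)$ be $\epsilon$-lc of dimension $d$, with $X$ of Fano type over $Z$ and $-(K_X+B)$ nef over $Z$.
\begin{enumerate}
\item If the coefficients of $B$ lie in a finite set $\Gamma\subset\Q$, there is a klt complement $B^0\ge B$ over $P$ whose index depends only on $d,\epsilon,\Gamma$.
\item Let $\dim Z>0$, and allow $B$ to be a real boundary. There is a nonzero function $f$ on $Z$, vanishing at $P$, such that $(X,B+\delta\Div f)$ is lc near the fibre. Here $\delta>0$ depends only on $d$ and $\epsilon$.
\end{enumerate}
\end{thm}

\begin{thm}\label{known}
\leavevmode
\begin{enumerate}
\item \textup{\cite{K92}, \cite[Corollary 5.2]{K88}.} Over a terminal threefold point of index $r>1$ there is a divisor with log discrepancy $1+\frac1r$. At a terminal threefold point of index $r$, the divisor $rD$ is Cartier for every $\Q$-Cartier Weil divisor $D$.
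\item \textup{\cite{Ko93,F}.} If $X$ is of Fano type over $Z$ and $M$ is a nef Cartier divisor, then $mM$ is free over $Z$ for some $m$ depending only on $\dim X$.
\item \textup{\cite[Theorem 6.4]{Ko97}.} Let $(X,B)$ be klt, let $H$ be a $\Q$-divisor ample over $Z$, and let $x\in X$. Assume that $H^{\dim W}\cdot W\ge\nu>0$ for all complete subvarieties $W\ni x$ of positive dimension. Then $x$ is an isolated non-klt point of $(X,B+\Delta)$ for some $0\le\Delta\sim_\Q mH$, where $m$ is bounded in terms of $\nu$ and $\dim X$.
\end{enumerate}
\end{thm}

Part 3 is the Angehrn--Siu theorem. It is usually stated for projective $X$. The same proof works over $Z$, because a non-complete lc centre is cut down by functions from $Z$ without using $H$.

\paragraph{Set-up.}
Let $(X/P\in Z,B)$ be an $\epsilon$-lc WLF threefold pair with $B\in\Gamma$ and $\dim Z>0$. After a small modification, $X$ is $\Q$-factorial. A divisor over $X$ is \emph{central} if its image in $Z$ is $P$, and \emph{horizontal} if it dominates $Z$.

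Take $B^0$ from theorem \ref{OAI}(1), let $N_0$ be its index, and put $h=a(\cdot,X,B^0)$. Theorem \ref{OAI}(2), applied to $(X,B^0)$, gives $f$ and $\delta$ with
\begin{equation}\label{hf}
h(v)\ge\delta\ord_vf\ \text{ for all }v,\qquad \ord_vf\ge1\ \text{ for central }v.
\end{equation}
Only finitely many divisors are components of $B^0$ or are exceptional with $h\le1$. We shrink $Z$ so that the image of each of them contains $P$.

\begin{defn}
A function on divisors over $X$ is \emph{antinef} if it equals $a(\cdot,X',B')$, where $X'$ is a projective birational model over $Z$ and $-(K_{X'}+B')$ is nef over $Z$. It is \emph{admissible} if it is at least $h$, and $(X',B')$ can be taken $\Q$-factorial and WLF with $B'\ge0$. We always fix such a pair and call it the \emph{model} of the function. The \emph{coefficients} of the function are those of $B'$.
\end{defn}

If $e$ is antinef, so is $e-\gamma\ord f$ for every real $\gamma$.

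\begin{lem}\label{compare}
Let $e$ be antinef, and let $\Delta$ be a divisor on a $\Q$-factorial projective model $Y/Z$. If $e(v)\le1-\mult_v\Delta$ for all prime divisors $v$ on $Y$, then $e\le a(\cdot,Y,\Delta)$.
\end{lem}

\begin{proof}
On a common resolution, the divisor $\sum(e(v)-a(v,Y,\Delta))v$ is nef over $Y$, and its pushdown to $Y$ is $\le0$. Apply the negativity lemma.
\end{proof}

\begin{lem}\label{cap}
Let $e$ be admissible. Let $\kappa$ be a function on a finite set $V$ of non-horizontal divisors, with $h\le\kappa\le1$. There is a largest antinef function $e[\kappa]$ which is at most $e$ everywhere and at most $\kappa$ on $V$. It is admissible, and it equals $e$ on horizontal divisors. Its coefficients are among those of $e$ and the numbers $1-\kappa(v)$.

If $V$ consists of central divisors and $e-\kappa\le\gamma$ on $V$, with $\gamma\ge0$, then $e[\kappa]=e$ on non-central divisors, and
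\begin{equation}\label{lip}
e[\kappa]\ge e-\gamma\ord f\ge(1-\gamma/\delta)e.
\end{equation}
\end{lem}

\begin{proof}
Discard the $v$ with $e(v)\le\kappa(v)$. Extract the others from the model of $e$ to get a $\Q$-factorial $Y$. This is possible because $h(v)\le1$. Let $\Delta$ have coefficient $1-\kappa$ on $V$ and $1-e$ elsewhere.

The generic fibre has not changed, so $-(K_Y+\Delta)$ is big over $Z$. Also $0\le\Delta\le B^0_Y$, so $Y$ is of Fano type. Run the $-(K_Y+\Delta)$-MMP over $Z$, and let $e[\kappa]$ be the log discrepancy function of the result. This MMP does not increase log discrepancies. Maximality is lemma \ref{compare}, and it gives $e[\kappa]\ge h$ and \eqref{lip}. Finally, the MMP is an isomorphism over any open subset of $Z$ where $-(K_Y+\Delta)$ is already nef.
\end{proof}

In this construction we may also extract any divisors with $e\le1$, with coefficient $1-e$. The resulting function is the same.

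\begin{lem}\label{terminal}
Let $e$ be admissible, and assume that no central divisor has $1<e<1+\tau$. Let $Y$ be obtained from the model of $e$ by extracting all exceptional divisors with $e\le1$. Put $r=\lfloor1/\tau\rfloor!$. On $Y$, and on any small $\Q$-factorial modification of $Y$, the divisor $rD$ is Cartier near the fibre over $P$ for every Weil divisor $D$.
\end{lem}

\begin{proof}
By lemma \ref{compare}, the log discrepancies of such a variety are at least $e$. So it is terminal, and theorem \ref{known}(1) applies.
\end{proof}

We call $Y$ the \emph{terminal model} of $e$.

\subsection{The case of surfaces}

Let $N\epsilon\in\Z$, and consider the finite set
\[
\Lambda=\Big\{\frac{j}{Nk}\ :\ 1\le j\le N,\ k\ge1\Big\}\cap[\epsilon,1].
\]
Let $b_l\in1-\Lambda$ and let $m_l\ge0$ be integers. If $(1-\sum m_lb_l)/k$ is positive, it again has the form $j/(Nk')$ with $j\le N$. Indeed, a coefficient outside $\frac1N\Z$ is at least $\frac12$, so at most one of these occurs, and only once. The next lemma extends the computation of \cite[1.5]{B04}.

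\begin{lem}\label{surfindex}
Let $(S,B)$ be an $\epsilon$-lc surface germ with $B\in1-\Lambda$. Assume that no log discrepancy lies in $(s,s+\tau)$ for any $s\in\Lambda\setminus\{1\}$. Then all log discrepancies have denominators bounded in terms of $N$ and $\tau$.
\end{lem}

\begin{proof}
It suffices to treat the curves $E_l$ of the minimal resolution. Let $a_l\in[\epsilon,1]$ be their log discrepancies, and put $e_l=-E_l^2\le2/\epsilon$. If the graph is bounded we are done. So assume that it is a long chain, or a long graph of type $D$.

Along a chain, with the value $1$ placed beyond a free end, we have
\[
a_{l-1}+a_{l+1}-2a_l=(e_l-2)a_l+B\cdot E_l ,
\]
where $B$ denotes the strict transform. The right side is either zero or bounded away from zero, and its sum is at most $2$. So it vanishes outside a bounded number of vertices. On a stretch of length $\ell$ where it vanishes, $a_l$ is linear in $l$, with slope at most $1/\ell$ in absolute value. The slopes of different stretches differ by a definite amount. Hence there is exactly one long stretch. Let $\sigma$ be its slope.

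Number the curves from a free end. Define $u_0=0$, $u_1=1$ and $u_{l+1}=e_lu_l-u_{l-1}$. By induction,
\[
a_lu_{l+1}-a_{l+1}u_l=1-\sum_{i\le l}u_iB\cdot E_i .
\]
At the start of the long stretch this reads
\[
a_l=\frac{1-\sum_{i\le l}u_iB\cdot E_i}{k}+\frac{\sigma u_l}{k},\qquad k=u_{l+1}-u_l\ge1,
\]
where $u_l$ and $k$ are bounded.

Suppose that the graph is a chain and $\sigma\ne0$. Choose the end so that $\sigma>0$. If the stretch is long enough, the first term is some $s\in\Lambda$ and $s<a_l<s+\tau$. This is excluded.

In type $D$, let $E_1$ be the fork, with tails $E',E''$. Then
\[
a_2-a_1=(e_1-2)a_1+B\cdot E_1+\tfrac12B\cdot(E'+E'').
\]
So the slope away from the fork is zero or bounded below, and again $\sigma=0$.

Thus $a_l$ is constant on the long stretch, with bounded denominator. The remaining values solve a bounded negative definite linear system.
\end{proof}

\begin{lem}\label{surfvol}
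Let $S$ be a smooth projective surface with $-K_S$ big. Let $H$ be a nef $\Q$-divisor with $H\cdot C\ge1$ for every curve $C$ through a general point. Then $H^2\ge\frac1{192}$.
\end{lem}

\begin{proof}
For $t\ge0$, a $(K_S+tH)$-MMP contracts only $(-1)$-curves. For $t\ge3$ it cannot end with a Mori fibre space, since a general fibre or line would have $H$-degree less than $1$. So $K_S+3H$ is pseudo-effective.

Let $S_1$ be the result for $t=4$, and put $Q=K_{S_1}+4H_1$, which is nef. Since $Q-H_1$ and $-K_S$ are pseudo-effective,
\[
H_1^2\le H_1\cdot Q\le H\cdot(K_S+4H)\le4H^2 .
\]
Hence $K_{S_1}^2=(Q-4H_1)^2\ge-32H^2$. We may assume $H^2<\frac1{32}$, and then $K_{S_1}^2\ge0$.

If $-K_{S_1}$ is nef, its volume is at least $1$. Otherwise there is a curve $C$ with $C^2=-e<0$ and $K_{S_1}\cdot C\ge\max(1,e-2)$. The Zariski decomposition then gives $\vol(-K_{S_1})\ge K_{S_1}^2+(K_{S_1}\cdot C)^2/e\ge\frac13$. On the other hand $\vol(-K_{S_1})\le\vol(4H_1)\le64H^2$.
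\end{proof}

\subsection{Arcs on a family of surfaces}

This subsection is independent of the set-up in 1.2. Its aim is to replace an arc with very high orders of contact by a contact locus of bounded order.

Let $k$ be algebraically closed of characteristic zero. Put $O=k[[t]]$ and $K=k((t))$. Let $O\langle u\rangle$ be the $t$-adic completion of $O[u_1,u_2,u_3]$. Fix real numbers $c_0=1$ and $c_1,\dots,c_p>0$. For a \emph{system} $\psi=(\psi_0,\dots,\psi_p)$ in $O\langle u\rangle$ and $m\in\Z^{p+1}$, put
\[
\Cont(\psi,m)=\{u\in O^3:\ord\psi_j(u)\ge m_j\text{ for all }j\},\qquad
\lambda(\psi,m)=\codim\Cont(\psi,m)-c\cdot m .
\]
The empty set has infinite codimension. Extending $k$ does not change $\lambda$.

A \emph{solution} is an arc $\gamma\in k'[[t]]^3$, for some extension $k'$ of $k$, on which $\psi_0$ vanishes but $\nabla\psi_0,\psi_1,\dots,\psi_p$ do not. If $\partial_3\psi_0(\gamma)\ne0$, put
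\[
\ell(\gamma)=\sup_N\big(2N-\trdeg_kk(\gamma_1,\gamma_2\bmod t^N)\big)-\ord\partial_3\psi_0(\gamma)-\sum_{j\ge1}c_j\ord\psi_j(\gamma).
\]
The first two terms measure codimension with respect to the residue form of $\psi_0$. By the change of variables formula \cite{DL}, $\ell$ does not depend on the coordinates. It is also unchanged if we add multiples of $\psi_0$ to the other $\psi_j$.

Put $\iota=\ord\nabla\psi_0(\gamma)$ and $m_j=\ord\psi_j(\gamma)$ for $j\ge1$. Put $N=\iota+\sum_{j\ge1}m_j+1$ and $m_0=N+\iota$. Let $C(\gamma)$ be the closed cylinder with generic point $\gamma\bmod t^N$. By Taylor's formula it lies in $\Cont(\psi,m)$. Computing $\ell$ with a derivative of order $\iota$, we get
\begin{equation}\label{trunc}
\lambda(\psi,m)\le\codim C(\gamma)-c\cdot m\le\ell(\gamma).
\end{equation}

We use three operations, each with a \emph{cost}.
\begin{description}
\item[$\diamond$] Substitute an automorphism of $O\langle u\rangle$, or an injective affine map $O^3\to O^3$ whose image contains $\gamma$. The cost is the order of the Jacobian.
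\item[$\diamond$] Divide $\psi_j$ by $t^d$. The cost is $-c_jd$.
\item[$\diamond$] \emph{Zoom} to depth $M$: replace $k$ by the algebraic closure $k_1$ of $k(\gamma\bmod t^M)$, and $u$ by $(\gamma\bmod t^M)+t^Mu$. The cost is $3M-\trdeg_kk_1$.
\end{description}
In each case, with the obvious shift of $m$,
\begin{equation}\label{cost}
\ell_{\rm old}=\text{cost}+\ell_{\rm new},\qquad \lambda_{\rm old}\le\text{cost}+\lambda_{\rm new}.
\end{equation}

Now let $\psi_i$ be a sequence of systems over fields $k_i$, with solutions $\gamma_i$. After a zoom to depth $1$, the degree of $\psi_i\bmod t^M$ is bounded for each $M$. Fix a non-principal ultrafilter, to which the words ``almost all $i$'' refer. Taking ultraproducts coefficient by coefficient, we get a \emph{limit} system $\psi$ over the ultraproduct $k$ of the $k_i$, and a limit arc $\gamma$. By \L o\'s's theorem, for each fixed $m$ we have $\lambda(\psi_i,m)=\lambda(\psi,m)$ for almost all $i$.

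Let $S$ be the surface $\psi_0=0$ in the unit polydisc over $K$, and put $\Theta=\sum_{j\ge1}c_j\Div\psi_j|_S$. Smooth points count as Du Val points.

\begin{prop}\label{arcs}
Assume that $\ell(\gamma_i)$ is bounded above, that $(S,\Theta)$ is semi-log canonical (slc), and that $S$ has only Du Val, normal crossing and pinch points. Then there is $m$ such that $\lambda(\psi_i,m)\le\ell(\gamma_i)$ for almost all $i$.
\end{prop}

We need three lemmas.

\begin{lem}\label{kltcase}
Assume that $\ell(\gamma_i)$ is bounded above and that $(S,\Theta)$ is klt at $\gamma$. Then the orders of $\nabla\psi_{i,0},\psi_{i,1},\dots,\psi_{i,p}$ along $\gamma_i$ are bounded for almost all $i$.
\end{lem}

\begin{proof}
After a zoom of fixed depth, inversion of adjunction shows that
\[
\mathfrak a^\theta=\psi_0^{1-\eta}\,(\nabla\psi_0)^\xi\prod_{j\ge1}\psi_j^{c_j'}
\]
is klt over $K$. Here $\xi>0$ and $c_j'\ge c_j+\xi$ are suitable rational numbers, $\eta>0$ is any small rational number, and $\mathfrak a$ is an ideal. So some power $t^\rho$ lies in the multiplier ideal $\mathcal J(\mathfrak a^\theta)$.

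Define $\mathfrak a_i$ in the same way from $\psi_i$. We may replace $\psi_i$ by polynomials which agree with it to an order much larger than the orders along $\gamma_i$. Fix $M\ge(\rho+1)/(\eta\theta)$. For almost all $i$ we have $t^\rho\in\mathcal J((\mathfrak a_i+(t^M))^\theta)$. By Musta\c t\u a's summation formula \cite{M}, this ideal is contained in
\[
\sum_{\theta_1+\theta_2=\theta}\mathcal J(\mathfrak a_i^{\theta_1})\,\mathcal J(t^{M\theta_2})\subset\mathcal J(\mathfrak a_i^{(1-\eta)\theta})+(t^{\rho+1}).
\]
So $t^\rho\in\mathcal J(\mathfrak a_i^{(1-\eta)\theta})$ near $t=0$.

The cylinder $C(\gamma_i)$ defines a valuation with $\ord t=1$ and with log discrepancy at most $\codim C(\gamma_i)+1$, see \cite{ELM}. With the notation of \eqref{trunc}, we get
\[
\ell(\gamma_i)+\rho+1\ge(1-\eta)\,\xi\Big(\iota+\sum_{j\ge1}m_j\Big)-2\eta\,c\cdot m .
\]
Since $m_0=2\iota+\sum_{j\ge1}m_j+1$, the orders are bounded once $\eta$ is small compared with $\xi$.
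\end{proof}

\begin{lem}\label{forms}
Let $(S,\Theta)$ be as in proposition \ref{arcs}, and let $o$ be a $K$-point where it is not klt. There are coordinates $y$ at $o$ over $K$ and positive integer weights $\alpha$ with the following property. After adding multiples of $\psi_0$ to the other $\psi_j$, the lowest weight parts $\Phi_j$, of weights $d_j$, define an lc pair $(\mathbb A^3,\sum_{j\ge0}c_j\Div\Phi_j)$, and one of the following holds.
\begin{description}
\item[(I)] After multiplying the $y_l$ and the $\Phi_j$ by elements of $\overline K^*$, the $\Phi_j$ have rational coefficients.
\item[(II)] $|\alpha|=c\cdot d$, and $\Phi$ defines a Du Val cone with boundary over a klt pair $(\mathbb P^1,\Delta)$, where $\deg\Delta=2$.
\end{description}
\end{lem}

\begin{proof}
If $S$ is not normal at $o$, its equation has the form $y_1^2-\beta y_2^2$ or $y_1^2-y_2^2y_3$, with $\beta\in K^*$. The other $\psi_j$ do not vanish on the double curve. Give $y_1$ and $y_2$ large weights which make this equation homogeneous. Then $\Phi_j$ is a monomial in $y_3$ for $j\ge1$. The different on the double curve is unchanged, so the new pair is lc and (I) holds.

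Let $S$ be Du Val at $o$. Enlarge $\Theta$ by general curves until $o$ is an lc centre. By tie-breaking, there is a plt blow-up of $S$, defined over $K$, whose exceptional curve $T\simeq\mathbb P^1$ is an lc place. Geometrically, it comes from a weighted blow-up of the smooth cover of $S$. So the graded ring $R$ of $\ord_T$ is a Du Val singularity of the same type. Let $\Delta$ be the different on $T$ of the enlarged boundary. It has degree $2$.

If $\Delta$ is klt, then $o$ is the only lc centre, so $\Theta$ was not enlarged. This gives (II).

If $\Delta$ is the sum of two points, then $R$ is toric over $\overline K$ and the initial forms are monomials. If the two points are conjugate over $K$, the monomials are symmetric in the two conjugate generators, whose product is a quadratic form $y_1^2-\beta y_2^2$. In either case we get (I).

Suppose that $\Delta$ has exactly one point $\infty$ of coefficient $1$. Refine the grading of $R$ by the order at $\infty$. The initial forms become monomials. Apart from $\infty$, the curve $T$ has at most one orbifold point, or two of order $2$. In the first case $R$ is toric and does not change. In the second case the group is binary dihedral, or cyclic of order $4$. Then $R$ is geometrically $y_1^2=y_3(y_2^2-4y_3^m)$, with $\infty=\{y_3=0\}$, and it degenerates to $y_1^2=y_2^2y_3$. So (I) holds.

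In each case we lift generators of the graded ring to coordinates over $K$, adding $\psi_0$ as a coordinate if $S$ is smooth. We have degenerated along lc places, so the resulting pair is lc.
\end{proof}

A \emph{modification} of a system is a substitution $y_l\mapsto y_l+g_l$ together with replacements $\psi_j\mapsto\psi_j+g_j'\psi_0$ for $j\ge1$. Here $g_l$ and $g_j'$ are polynomials whose terms have weight less than $\alpha_l$ and $d_j-d_0$ respectively.

\begin{lem}\label{cone}
In case (II), let $\Psi_j=\Phi_j+(\text{terms of lower weight})$ over $K$. If the surface pair defined by $\Psi$ has a non-klt point, then a modification over $K$ takes $\Psi$ to $\Phi$ and this point to the origin.
\end{lem}

\begin{proof}
The pair is a deformation of the cone, so it is normal and lc. Take its closure in $\mathbb P(1,\alpha)$ and add the curve $T$ at infinity to the boundary. Since $|\alpha|=c\cdot d$, the log canonical divisor is numerically trivial. The pair is plt near the ample curve $T$.

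So the reduced boundary of a dlt model is disconnected. By \cite[Theorem 6.9]{Sh}, it consists of two disjoint sections $T,T'$ of a $\mathbb P^1$-fibration, and the rest of the boundary is vertical. We may assume that only $T'$ has been extracted.

After contracting fibre components to reach Picard number two, the pair is locally toric along the fibres. Its exceptional divisors of log discrepancy at most $1$ are toroidal. Hence the original fibres are chains joining $T$ to $T'$. Every curve other than $T'$ meets $T$, so the fibres are irreducible.

Thus the affine surface is a cone with invariant boundary, and the non-klt point is its vertex. The grading is canonical, so it is defined over $K$. It splits the filtration by pole order along $T$. Replace each $y_l$ by its top homogeneous component. The equation becomes $\Phi_0$. Each $\Psi_j$ has an invariant divisor, so it becomes homogeneous modulo $\Phi_0$.
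\end{proof}

\begin{proof}[Proof of proposition \ref{arcs}]
If $(S,\Theta)$ is klt at $\gamma$, use lemma \ref{kltcase} and \eqref{trunc}. So assume that it is not.

\begin{enumerate}
\item If $\gamma$ is algebraic over $K$, it is a $K$-point, since every finite extension of $K$ is ramified. In this case apply lemma \ref{forms}. Lift the coordinates and the multiples of $\psi_0$ to each $i$, correctly to an order tending to infinity. For an integer $L$ put
\[
\psi_{i,j}^{[L]}=t^{-Ld_j}\psi_{i,j}(t^{L\alpha}y),
\]
and let $\gamma_i^{[L]}$ be the corresponding arc. For fixed large $L$, this is obtained by our operations, at a cost $C_L$ which does not depend on $i$. The limit $\psi^{[L]}$ tends $t$-adically to $\Phi$ as $L\to\infty$.

If $\gamma$ is not algebraic, it is a generic point of an lc curve. There, either $S$ has normal crossings and $\Theta=0$, or $S$ and $\Theta$ are smooth. Let $\psi_i^{[L]}$ be the zoom to depth $L$, divided by $t^{Ld_j}$, and let $C_L$ be the total cost, which is constant for almost all $i$. To compute $\lambda$ we may extend the field, centre the coordinates at $\gamma$, and make an invertible linear change over the ring of integers. So we may assume that $\Phi$ consists of monomials, or of a diagonal quadratic form and constants. We treat this as case (I), with $\alpha=(1,1,1)$.

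\item It suffices to find $m$ and a large $L$ with $C_L+\lambda(\Phi,m)\le\ell(\gamma_i)$ for almost all $i$, where $\psi^{[L]}\equiv\Phi$ modulo $t^{\max m_j}$.

Indeed, $\Cont(\psi^{[L]},m)$ is then a cone with vertex $y=0$, and $\psi^{[L]}_0(0)=0$. Each increase of $m_0$ by $1$ adds one equation which vanishes at the vertex, so it does not increase $\lambda$ beyond its initial value. For $m_0$ large, the multiples of $\psi_0$ that we added do not affect the contact locus. Now apply \eqref{cost} and \L o\'s's theorem.

\item Consider case (I). Since $\Phi$ is lc, the change of variables formula on a log resolution shows that $\lambda(\Phi,\cdot)$ attains its minimum, say at $m$.

Let $Y_l=t^{b_l}\cdot(\text{unit})\cdot y_l$ be the coordinates in (I). Using the grading, we may take all $b_l>0$. Fix $L$ large. For almost all $i$, each $\psi^{[L]}_{i,j}$ is, up to a scalar, the rational form of $\Phi_j$ in $Y$ plus terms $t^qY^\beta$ with $q>0$.

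Rescaling $t$ by $s\to0$ removes these terms and contracts every arc $Y(t)$ to $0$. By semicontinuity of dimension, $\lambda(\psi_i^{[L]},m')\ge\lambda(\Phi,m')$ for every $m'$. By \eqref{trunc} and \eqref{cost}, $\ell(\gamma_i)\ge C_L+\lambda(\Phi,m)$.

\item Consider case (II). Now $C_L=C$ does not depend on $L$. Choose $L_i\to\infty$ so slowly that $\psi_i^{[2L_i]}$ and $\gamma_i^{[2L_i]}$ are integral and $\psi_i^{[L_i]}$ has limit $\Phi$.

Among all modifications of $\psi_i^{[L_i]}$ with coefficients in $k_i[[t]]$, choose one for which the system and the arc stay integral up to the largest scale $L_i'\ge2L_i$. There is a largest scale because $\ell(\gamma_i)<\infty$, so that $\gamma_i$ is not defined over $k_i$. Let $\Psi_i$ be the system at that scale. Since $L_i'-L_i\to\infty$, its limit $\Psi$ is $\Phi$ plus terms of lower weight.

The pair defined by $\Psi$ is klt at the new limit arc. Otherwise lemma \ref{cone} gives a modification with bounded denominators. An approximation to it is integral at scale $L_i$ and allows us to pass to scale $L_i'+1$, a contradiction.

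By lemma \ref{kltcase} and \eqref{trunc}, there is $m$ with $C+\lambda(\Psi,m)\le\ell(\gamma_i)$ for almost all $i$. Passing to the parts of highest weight of the equations cannot decrease the dimension, so $\lambda(\Phi,m)\le\lambda(\Psi,m)$. Now take $L$ large.\qedhere
\end{enumerate}
\end{proof}

\subsection{Local case}

Fix $\epsilon_0>0$ and real numbers $c_1,\dots,c_p>0$. In this subsection $(X,B)$ is an $\epsilon_0$-lc pair, $X$ is a $\Q$-factorial threefold, and $B=\sum c_jD_j$ with effective Weil divisors $D_j$. Let $\mu(X,B)$ be the smallest log discrepancy of an exceptional divisor.

\begin{thm}\label{local}
\leavevmode
\begin{enumerate}
\item For each $s\in(0,1]$ there is $\theta>0$ such that $\mu(X,(1-\theta)B)\ge s-\theta$ implies $\mu(X,B)\ge s$.
\item If the $c_j$ are rational, every limit of numbers $\mu(X,B)$ is rational.
\item For each $\tau>0$ there is an integer $q>0$ with the following property. Let $E$ be exceptional, and assume that every other exceptional divisor has log discrepancy at least $a(E,X,B)+\tau$. Then $q\ord_ED\in\Z$ for every Weil divisor $D$ on $X$.
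\end{enumerate}
\end{thm}

All three parts follow from one construction.

\begin{prop}\label{move}
Let $(X_i,B_i)$ be a sequence of such pairs. Let $E_i$ be divisors with $a(E_i,X_i,B_i)\le2$, and let $D_i$ be Weil divisors on $X_i$. After passing to a subsequence, there are vectors $w_i\to w$ in $[0,1]^4$, constants $C$ and $M\in\Z_{>0}$, and an affine function $L$ with $L(w_i)\le a(E_i,X_i,B_i)$, such that the following holds.

Let $q\in\Z_{\ge0}$ and $\nu\in\Z^4$, with $qw-\nu$ sufficiently small. For $i\gg0$ and any $\theta\in[0,1)$ there is a $\Z$-valued divisorial valuation $E'$, with the same centre as $E_i$, such that
\begin{align*}
a(E',X_i,(1-\theta)B_i)&\le L\big(w_i+M(qw_i-\nu)\big)+C\theta,\\
\ord_{E'}D_i&\equiv(Mq+1)\ord_{E_i}D_i\pmod\Z .
\end{align*}
If the $c_j$ are rational, so are the coefficients of $L$.
\end{prop}

\begin{proof}
We usually drop the index $i$.
\begin{enumerate}
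\item \emph{Reduction to a hypersurface.} Near the generic point of the centre of $E$, take a Galois cover, \'etale in codimension one, on which $K_X$, the $D_j$ and the components of $D$ become Cartier. Let $G$ be its group, and let $\widetilde Y$ be an equivariant crepant terminalization. It is Gorenstein, so it has compound Du Val singularities \cite{R}.

We may assume that the centre $W$ of $E$ on $\widetilde Y/G$ is a closed point. To see this, fix a log resolution of all the data and of the ideal of $W$, and let $y\in W$ be general. Blowing up a component of the fibre of $E$ over $y$ raises the log discrepancy by $\dim W$ and keeps the orders of our divisors. Conversely, take a $\Z$-valued valuation centred at $y$. Its monomial retraction on the resolution has centre $W$ and the same orders, and its log discrepancy is smaller by at least $\dim W$. So from now on the centre is a point and $a(E,X,B)\le4$.

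Extend $\ord_E$ to $\widetilde Y$, with centre $y$ and inertia group $\langle g\rangle$. Embed the germ at $y$ equivariantly in a smooth germ $U$ with eigencoordinates $x_1,\dots,x_4$. Let $w_i\in(0,1]^4$ be the weights of $g$, normalized so that $\ord_Ex_l\equiv w_{i,l}\pmod\Z$ whenever this order is finite. Let $\psi_0$ be a semi-invariant equation of $\widetilde Y$. Let $\psi_j$ be semi-invariant lifts of the equations of the pullbacks of the $D_j$. By inversion of adjunction, $(U,\sum_{j\ge0}c_j\Div\psi_j)$ is plt, where $c_0=1$.

For a positive vector $w'$ congruent modulo $\Z^4$ to an integer multiple of $w_i$, put
\[
\lambda_{w'}(m)=|w'|+\codim\{u\in\C[[t]]^4:\ord\psi_j(t^{w'}u)\ge m_j\text{ for all }j\}-c\cdot m .
\]
Rescaling $t$ acts on the coefficients of $u$ with positive weights. So these loci are cones with vertex $u=0$.

\item \emph{There are bounded vectors $m$ with $\lambda_{w_i}(m)\le a(E,X,B)$.} By theorem \ref{OAI}(2), applied to the germ of $\widetilde Y$, some coordinate has bounded order along $E$. Say $\omega=\ord_Ex_4$ is bounded. Put
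\[
\bar\psi_j=\psi_j(t^{w_{i,1}}u_1,t^{w_{i,2}}u_2,t^{w_{i,3}}u_3,t^\omega).
\]
Up to a power of $t$ with exponent in $[0,1)$, this lies in $\C[[t]]\langle u\rangle$. Such a factor shifts $\ell$ and $\lambda$ equally.

Let $\gamma$ be the generic twisted arc transversal to the divisor over $E$, parametrized so that $x_4=t^\omega$. Put $\omega'=\omega+w_{i,1}+w_{i,2}+w_{i,3}$. The change of variables formula for the residue form gives $a(E,X,B)=\omega'+\ell(\gamma)$. Any arc with $\ord x_4=\omega$ can be reparametrized so that $x_4=t^\omega$. Hence $\lambda_{w_i}(m)\le\omega'+\lambda(\bar\psi,m)$. It remains to check the hypotheses of proposition \ref{arcs}.

Let $\mathfrak j$ be generated by $\psi_0$, its first derivatives, and the $2\times2$ minors of its Hessian. For a Du Val surface, the analogous ideal contains $\mathfrak m^3$, and the lc threshold of $\mathfrak m$ is at least $\frac16$. By inversion of adjunction, $(U,\psi_0\,\mathfrak j^{1/18})$ is lc. Let $v$ be a divisorial valuation on $(t,u)$-space with $v(t)=1$, and let $A(v)$ be its log discrepancy. Since $\omega'$ is bounded, both
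\[
A(v)-\sum_{j\ge0}c_jv(\bar\psi_j)\qquad\text{and}\qquad A(v)-v(\bar\psi_0)-\tfrac1{18}v(\mathfrak j)
\]
are bounded below independently of $i$ and $v$. This stays true after a zoom to depth $1$. It passes to the limit, because a violation is detected by a single contact locus in $(t,u)$-space. So both limit pairs are lc over $K$. In particular $(S,\Theta)$ is slc.

By \cite[Theorem 4.21]{KSB}, we only have to exclude simple elliptic points, cusps and degenerate cusps on $S$. At such a point $o(t)$, the Hessian in $u$ has rank at most $1$. Differentiate the identities $\bar\psi_0(t,o(t))=0$ and $\nabla_u\bar\psi_0(t,o(t))=0$ with respect to $t$. We find that the full gradient vanishes and the full Hessian has rank at most $1$. So the limit of $\mathfrak j$ vanishes at $o$. This is impossible, since $o$ is an lc centre of $S$. Thus proposition \ref{arcs} applies.

\item \emph{Changing the weights.} Since the pair on $U$ is lc, each $\psi_j$ contains a monomial $x^{\beta_j}$ of bounded degree. We may assume $m_j=\langle w_i,\beta_j\rangle+k_j$ with $k_j\in\Z$. Pass to a subsequence on which $w_i\to w$ and on which $\beta_j$, $k_j$ and the codimension are constant. Then $\lambda_{w_i}(m)=L(w_i)$ for a fixed affine function $L$ with linear part $|\cdot|-\sum_{j\ge0}c_j\langle\cdot,\beta_j\rangle$.

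Fix an integer $M$ larger than all the $m_j$. Put
\[
\xi=qw_i-\nu,\qquad w'=w_i+M\xi,\qquad m_j'=\langle w',\beta_j\rangle+k_j .
\]
The vector $\xi$ is small for $i\gg0$, and $\xi_l\ge0$ whenever $w_l=0$. So $w'$ is positive.

For a monomial $x^\beta$ of $\psi_j$, the number $n_\beta=\langle\xi,\beta-\beta_j\rangle$ is an integer, by semi-invariance. Suppose that the monomial contributes to the old or to the new contact conditions. Then its exponents $\beta_l$ with $w_l>0$ are bounded. Hence $n_\beta>-1$, that is, $n_\beta\ge0$.

In the new conditions this monomial gains a factor $t^{Mn_\beta}$, so it contributes only if $n_\beta=0$. The new equations are therefore the limit of the old ones under $u_l\mapsto s^{\xi_l}u_l$, as $s\to0$. All members of this family are cones with the same vertex. By semicontinuity, the codimension does not increase in the limit. Thus $\lambda_{w'}(m')\le L(w')$.

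\item \emph{Back to a divisor.} Raising $m_0'$ by $1$ adds one equation which vanishes at the vertex, so it does not increase $\lambda_{w'}$. Take a component of least codimension. Its generic arc defines a divisorial valuation $v$ on $U$, centred at $y$, with log discrepancy at most $|w'|+\codim$. This is \cite{ELM}, applied on $(t,u)$-space.

We obtain valuations $v$ with $v(\psi_0)$ arbitrarily large, whose log discrepancy for $\Div\psi_0+(1-\theta)\sum_{j\ge1}c_j\Div\psi_j$ is at most $L(w')+C\theta$. They are $\Z$-valued on $U/\langle g\rangle$. On a semi-invariant function they are congruent to $Mq+1$ times its $g$-weight.

Fix a log resolution of the induced plt pair on $U/\langle g\rangle$. Let it also resolve the maximal ideal and semi-invariant lifts of the equations of the components of $D$. Let $F_0$ be the strict transform of $\widetilde Y/\langle g\rangle$, and let $F_1,F_2,\dots$ be the other boundary components. Only $F_0$ has log discrepancy zero. So $v(F_l)$ is bounded for $l\ge1$. Hence, when $v(\psi_0)$ is large, the centre of $v$ lies in $F_0$.

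Take the monomial valuation on $F_0$ with weights $v(F_l)$ along the divisors $F_l\cap F_0$. By adjunction, its log discrepancy is at most that of $v$. It has the same orders as $v$ on the resolved data. Its restriction to $X$ is the required $E'$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of theorem \ref{local}]
In each part, take a sequence of counterexamples. Let $E_i$ compute $\mu_i=\mu(X_i,B_i)\le2$, and apply proposition \ref{move}. Taking $q=0$, $\nu=0$ and $\theta=0$ gives $L(w_i)=\mu_i$. Let $L^0$ be the linear part of $L$. By minimality of $\mu_i$,
\begin{equation}\label{sign}
L^0(qw-\nu)+q\big(L(w_i)-L(w)\big)\ge0\qquad\text{for }i\gg0,
\end{equation}
whenever $qw-\nu$ is small. By Kronecker's theorem, the small vectors $qw-\nu$ with $q\ge1$ are dense in a neighbourhood of $0$ in a linear subspace $V$, which may be zero.

(1) Here $\theta_i\to0$ and $s-\theta_i\le L(w_i)+C\theta_i$, while $L(w_i)<s$. So $L(w_i)<L(w)=s$. Choose $q\ge1$ with $L^0(qw-\nu)\le0$. This contradicts \eqref{sign}.

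(2) If $L$ is rational and $L(w)$ is irrational, then $L^0$ does not vanish on $V$. A choice with $L^0(qw-\nu)<0$ contradicts \eqref{sign}.

(3) Suppose that the denominators of $\ord_{E_i}D_i$ tend to infinity. Fix $q\ge1$ with $qw-\nu$ so small that $a(E',X_i,B_i)<\mu_i+\min(\tau,\epsilon_0)$ for $i\gg0$. Then $E'=\ord_{E_i}$. Hence $Mq\ord_{E_i}D_i\in\Z$, a contradiction.
\end{proof}

\subsection{Rounding}

We return to the set-up of 1.2, with $\epsilon\in(0,1]$ rational. All constants may depend on $\epsilon$, $N_0$ and $\delta$. Admissible functions are at least $1/N_0$, so theorem \ref{local} applies to their models.

\begin{lem}\label{step}
Let $\Sigma\subset[\epsilon,1]$ be a finite set of real numbers containing $1$. There is $\tau>0$ with the following property. Let $e\ge\epsilon$ be admissible, with coefficients in $1-\Sigma$. Let $s\in\Sigma$, and let $v$ be a non-horizontal divisor with $s<e(v)<s+\tau$. Assume that $v$ is central or that $s<1$. Then $e[v\mapsto s]$ is defined and is at least $\epsilon$.
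\end{lem}

\begin{proof}
Since $h(v)\in\frac1{N_0}\Z$, we have $h(v)\le s$ for small $\tau$. Let $(X',B')$ be the new model. If $v$ is central, its log discrepancies are at least $(1-\tau/\delta)\epsilon$ by \eqref{lip}. If $s<1$, put $\theta=\tau/(1-s)$. Then $a(\cdot,X',(1-\theta)B')\ge e$ by lemma \ref{compare}. In both cases theorem \ref{local}(1) applies.
\end{proof}

To \emph{round} $e$ is to repeat this step as long as possible, for a prescribed set of values $s$ and a prescribed class of divisors $v$. The process stops, because each pair $(v,s)$ occurs at most once and only finitely many divisors can occur.

\begin{prop}\label{prepare}
There are constants $N$ and $\tau>0$, depending only on $\epsilon$ and $\Gamma$, and an admissible function $a$ with $\epsilon\le a\le a(\cdot,X,B)$, such that:
\begin{description}
\item[$\diamond$] its coefficients lie in $\frac1N\Z$, as do its values $\le1$ on non-central divisors;
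\item[$\diamond$] no central divisor has $1<a<1+\tau$;
\item[$\diamond$] if $\epsilon<1$, no divisor has $\epsilon<a<\epsilon+\tau$.
\end{description}
\end{prop}

\begin{proof}
Take $\Lambda$ as in 1.3, for a common denominator of $\epsilon$ and $\Gamma$. Round all non-horizontal divisors at the values of $\Lambda\setminus\{1\}$, and at the same time round the central ones at $1$.

The generic fibre is an $\epsilon$-lc WLF pair of dimension at most $2$, so it has bounded index \cite{A}. Hence horizontal log discrepancies have bounded denominators. For small $\tau$ they avoid the intervals $(s,s+\tau)$.

A non-central divisor with $a<1$ has a positive-dimensional centre on the model of $a$. If the centre is a divisor, the value lies in $\Lambda$. If it is a curve, apply lemma \ref{surfindex} to a general hyperplane section.
\end{proof}

A complement of the model of $a$ with boundary at least that of the model induces one of $(X,B)$ with $B^+\ge B$. So we may replace $(X,B)$ by this model. For the rest of this subsection we fix $a$ and $N$ and assume $\epsilon<1$.

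The next lemma says that the obstructions to lowering $a$ are linear inequalities with bounded denominators. Its constants do not depend on the auxiliary function $e$, which may be far below $a$.

\begin{lem}\label{wall}
For each $\tau_1>0$ there are $\gamma>0$ and $q\in\Z_{>0}$, depending on $N$ and $\tau_1$, with the following property.

Let $e\le a$ be admissible and equal to $a$ on non-central divisors. Assume that $e=\epsilon$ on a set $\T$ and $e\ge\epsilon+\tau_1$ outside $\T$. Let $V_1,\dots,V_p$ be disjoint finite sets of central divisors outside $\T$. Let $x\in[0,1]^p$ satisfy $h\le x_j$ and $e\le\min(1,x_j+\gamma)$ on $V_j$. Lower $a$ to $x_j$ on each $V_j$ and to $\epsilon$ on $\T$, as in lemma \ref{cap}.

If the result is not everywhere at least $\epsilon$, there is an affine function $\ell(y)=w_0+\sum_{j\ge1}w_jy_j$ such that:
\begin{description}
\item[$\diamond$] all $w_j$ lie in $\frac1q\Z$, and $w_j\ge0$ for $j\ge1$, with $\sum_{j\ge1}w_j\le1/\delta$;
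\item[$\diamond$] $\ell(x)<\epsilon$;
\item[$\diamond$] $\ell(y)\ge\epsilon$ whenever $e\le y_j$ on $V_j$ for all $j$.
\end{description}
\end{lem}

\begin{proof}
Take $\gamma=1/N'$ with $N'$ a large integer. By lemma \ref{cap}, the lowered function is at least $e-\gamma\ord f\ge(1-\gamma/\delta)e$. So it is at least $\epsilon$ outside $\T$.

Discard from $V_j$ the divisors with $a\le x_j$. Extract the remaining ones, and all of $\T$, from the model of $a$. Let $\Delta_y$ have coefficient $1-y_j$ on $V_j$, coefficient $1-\epsilon$ on $\T$, and coefficient $1-a$ elsewhere. Run the $-(K+\Delta_x)$-MMP. By assumption it contracts a member of $\T$. Let $E$ be the first one, and let $Y$ be the variety just after its contraction. Put $\ell(y)=a(E,Y,\Delta_y)$.

Then $\ell(x)<\epsilon$. The slope $w_j$ is the order along $E$ of the sum of the members of $V_j$ which survive on $Y$. So $\sum_{j\ge1}w_j\le\ord_Ef\le1/\delta$ by \eqref{hf}. If $e\le y_j$ on $V_j$ for all $j$, then $a(\cdot,Y,\Delta_y)\ge e$ by lemma \ref{compare}. This proves the last assertion.

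Choose such a $y$ in $(\frac1{N'}\Z\cap[0,1])^p$, with $y_j\le x_j+2\gamma$. The coefficients of $\Delta_y$ lie in a fixed finite set. For small $\gamma$,
\[
a(E,Y,\Delta_y)<\epsilon+2\gamma/\delta\le\epsilon+\tau_1/2 .
\]
Every other exceptional divisor over $Y$ lies outside $\T$, so it has log discrepancy at least $\epsilon+\tau_1$. By theorem \ref{local}(3), the orders along $E$ of all Weil divisors on $Y$, including $K_Y$, have a bounded common denominator. This gives $q$.
\end{proof}

\begin{prop}\label{witness}
There are constants $n$ and $\tau'>0$, and an admissible function $e$ with $\epsilon\le e\le a$, such that:
\begin{enumerate}
\item its coefficients lie in $\frac1n\Z$, and no central divisor has $1<e<1+\tau'$;
\item there are admissible functions $b_j$, at most $n$ in number, with rational coefficients and $\epsilon\le b_j\le e$, such that every divisor $v$ with $e(v)\le1$ satisfies
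\[
e(v)\in\tfrac1n\Z\qquad\text{or}\qquad e(v)-b_j(v)\ge\tau'\ \text{ for some }j.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\tau$ is rational and $\epsilon+\tau\le1$. Put $\T=\{a=\epsilon\}$.

\emph{The grid.} Take $\gamma$ and $q$ from lemma \ref{wall}, with $\tau_1=\tau$. Choose a multiple $n\ge1/\gamma$ of $N$ and $N_0$ such that $\frac1n\Z$ contains $\epsilon$, $\tau$, and all the numbers $(\epsilon-w_0)/w_1$ with $w_0,w_1\in\frac1q\Z$ and $0<w_1\le1/\delta$.

\emph{The function $e$.} Round the central divisors at all values in $\frac1n\Z\cap[\epsilon,1]$, using a small $\tau'\le\tau$. We get a sequence
\[
a=e_0\ge e_1\ge\dots\ge e_m=e\ge\epsilon,\qquad e_{k+1}=e_k[v_k\mapsto s_k].
\]
We claim that $e_k\ge\epsilon+\tau$ outside $\T$ for all $k$. If this holds for $e_k$, then $e_{k+1}\ge(1-\tau'/\delta)(\epsilon+\tau)$ outside $\T$. Extract $\T$ from the model of $e_{k+1}$. The coefficients still lie in $\frac1n\Z$. For small $\tau'$, this gives the claim for the divisors on that model, and theorem \ref{local}(1) gives it for the exceptional ones.

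\emph{The functions $b_j$.} For $\epsilon\le j/n<1$, let $V_j$ be the set of divisors with
\[
\frac jn<e<\frac{j+1}n .
\]
It is finite and consists of central divisors. On $V_j$ we have $h\le j/n$ and $e\ge j/n+\tau'$.

Lower the \emph{original} function $a$ to $j/n$ on $V_j$, and call the result $c_0$. We claim that $c_0\ge\epsilon$. Otherwise lemma \ref{wall} gives $\ell(y)=w_0+w_1y$ with $\ell(j/n)<\epsilon\le\ell(\max_{V_j}e)$. Then $(\epsilon-w_0)/w_1$ lies strictly between $j/n$ and $(j+1)/n$, against the choice of $n$.

Now repeat the earlier rounding steps on $c_0$, putting $c_{k+1}=c_k[v_k\mapsto s_k]$. By induction $c_k\le e_k$, so $c_k(v_k)<s_k+\tau'$. The coefficients of $c_k$ lie in $\frac1n\Z$. So $c_k\ge\epsilon$ for all $k$, by lemma \ref{step}. Put $b_j=c_m$. Then $b_j\le e$, and $e-b_j\ge\tau'$ on $V_j$.
\end{proof}

\subsection{Sections at the smallest log discrepancies}

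For $m$ such that $mB$ is integral, and a divisor $v$ whose image contains $P$, put
\[
\varphi_m(v)=\max\big\{a(v,X,B+\tfrac1mD)\ :\ D\in|-m(K_X+B)|\big\}.
\]
This does not change when $Z$ is shrunk. It does not decrease when $m$ is replaced by a multiple.

\begin{thm}\label{sections}
Let $\epsilon\in(0,1)$ be rational and let $\Gamma\subset[0,1]\cap\Q$ be finite. There is $m$ with the following property. Let $(X/P\in Z,B)$ be an $\epsilon$-lc WLF threefold pair with $B\in\Gamma$ and $\dim Z>0$. If the image of $E$ contains $P$ and $a(E,X,B)\le\epsilon+\frac1m$, then $\varphi_m(E)\ge\epsilon$.
\end{thm}

\begin{proof}
Apply propositions \ref{prepare} and \ref{witness}. If $1/m<\tau$, then $a$, $e$ and all the $b_j$ take the value $\epsilon$ at $E$.

Let $(Y,B_Y)$ be the terminal model of $e$, and put $H_Y=-(K_Y+B_Y)$. By lemma \ref{terminal}, after shrinking $Z$ there is a bounded $r$ such that $r$ times every Weil divisor on $Y$ is Cartier. Let $\pi\colon Y\to\overline X$ be the birational contraction defined by $H_Y$. Then $H=-(K_{\overline X}+\overline B)$ is ample over $Z$, and $nH$ is an integral divisor.

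\begin{enumerate}
\item \emph{An auxiliary divisor.} The anti-log canonical divisor of the model of $b_j$ is semiample. Choose a general $\Q$-divisor in its class, not containing the centre of $E$. Add it to the boundary and take the crepant transform on $Y$. We get $0\le D_j\sim_\Q H_Y$ with $\ord_ED_j=0$ and $\mult_vD_j\ge e(v)-b_j(v)$ for all $v$.

Let $D$ be the average of the $D_j$. Every divisor on $Y$ whose coefficient in $nB_Y$ is not an integer has multiplicity at least $\tau'/n$ in $D$. Write $D=\pi^*\overline D$, and let $x$ be a general closed point of the centre of $E$ on $\overline X$. Then $x\notin\overline D$.

The divisor $nrH_Y$ is Cartier outside $D$, and it is numerically trivial over $\overline X$. By the base point free theorem, $nrH$ is Cartier at $x$.

\item \emph{Curves.} Put $\nu=\tau'/(nr)$, and let $C\subset Y$ be a complete curve not contained in $D$. If $C$ meets a divisor whose coefficient in $nB_Y$ is not an integer, then $H_Y\cdot C=D\cdot C\ge\nu$. Otherwise $H_Y\cdot C\in\frac1{nr}\Z$. So $H_Y\cdot C$ is zero or at least $\nu$.

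Every curve on $\overline X$ lifts birationally to $Y$. Indeed, the fibre over its generic point is a point or a tree of rational curves, and it has a rational point by Tsen's theorem. Hence $H\cdot C\ge\nu$ for all complete curves $C$ through $x$.

\item \emph{Surfaces.} Let $W\subset Y$ be the strict transform of a complete surface through $x$. Add to $B_Y$ a multiple of a principal divisor from $Z$, so that the coefficient of $W$ becomes $1$. Let $S$ be the minimal resolution of the normalization of $W$. By adjunction, $-K_S\sim_\Q H_Y|_S+(\text{effective})$, so $-K_S$ is big. By step 2 and lemma \ref{surfvol}, $H_Y^2\cdot W\ge\nu^2/192$.

\item \emph{Lifting.} By theorem \ref{known}(3), there is $0\le\Delta\sim_\Q m_0H$, with $m_0$ bounded, such that $x$ is an isolated non-klt point of $(\overline X,\overline B+\Delta)$. Let $m\ge m_0$ be a multiple of $nr$. Then
\[
mH-(K_{\overline X}+\overline B+\Delta)\sim_\Q(m+1-m_0)H
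\]
is ample. Nadel vanishing for the Weil divisor $mH$ \cite[2.16]{Ko97} gives a member of $|mH|$ which does not pass through $x$.

The corresponding pair has log discrepancies at most $e\le a(\cdot,X,B)$, and it has log discrepancy $\epsilon$ at $E$. Its crepant transform on $X$ shows that $\varphi_m(E)\ge\epsilon$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of the main results}

If $Z$ is a point, the pairs are log bounded by \cite{B21}, so they have bounded index \cite[Lemma 2.24]{B19}. Theorem \ref{known}(2) then gives both main theorems, as in \cite{FM}. So we assume $\dim Z>0$.

It suffices to find a bounded $m\ge2$ with $\varphi_m\ge\epsilon$, and with $1-\frac1m\ge\epsilon$ if $\epsilon<1$. Indeed, Bertini's theorem on a log resolution of $|-m(K_X+B)|$ then shows that a general member has the required singularities.

\begin{proof}[Proof of theorem \ref{canonical}]
Apply proposition \ref{prepare} with $\epsilon=1$. The terminal model $Y$ of $a$ has zero boundary and bounded index. So a bounded multiple of $-K_Y$ is free, and $\varphi_m\ge a\ge1$.
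\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By theorem \ref{local}(2), an irrational $\epsilon$ can be replaced by a slightly larger rational number. Replace $(X,B)$ by the model of the function $a$ of proposition \ref{prepare}, keeping $h$ and $f$. Let $Y$ be the terminal model of $a$, and let $r$ be as in lemma \ref{terminal}.

Suppose that the theorem is false. Then there is a sequence of such pairs for which $\varphi_{m_0i!}\ge\epsilon$ fails on the $i$-th pair. Here $m_0$ is $r$ times the constant of theorem \ref{known}(2). We drop the index $i$ and pass to subsequences freely.

\begin{enumerate}
\item \emph{Boundedly many divisors cause the failure.} Let $\Delta$ be the boundary on $Y$ with coefficients $1-\varphi_{i!}$. Then $-i!(K_Y+\Delta)$ is the movable part of the system $|-i!(K_X+B)|$ on $Y$. Over $Z\setminus\{P\}$ the pair $(Y,B_Y)$ has bounded index. So for $i\gg0$ the system is free there, and $\Delta$ differs from $B_Y$ only along central divisors.

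The movable part is nef on a small modification $Y'$ of $Y$. By lemma \ref{terminal}, its multiple by $m_0$ is free on $Y'$. Hence $\varphi_{m_0i!}\ge a(\cdot,Y',\Delta)$, and there is a divisor $E$ with $a(E,Y',\Delta)<\epsilon$.

Let $v_1,\dots,v_p$ be the central divisors on $Y'$ which contain the centre of $E$. Each has order at least $1/r$ along $E$. Also $h\le a(\cdot,Y',\Delta)$, so $p\le r/\delta$ by \eqref{hf}. We may assume that $p$ and the numbers $h(v_j)$ are constant.

For $y$ in the box $\prod[h(v_j),1]$, let $a[y]$ be the function obtained by lowering $a$ to $y_j$ at $v_j$. Put $\kappa_i=(\varphi_{i!}(v_j))_j$. By lemmas \ref{compare} and \ref{cap}, for each fixed $m$ and $i\gg0$,
\begin{equation}\label{bad}
a[\kappa_i](E)<\epsilon,\qquad \varphi_m\le a[\kappa_i].
\end{equation}

We may assume that $\kappa_i\to\kappa$ and $(a(v_j))_j\to\bar a$. By \eqref{lip}, the functions $y\mapsto\min a[y]$ are uniformly Lipschitz. So we may assume that they converge uniformly to a function $\mu$. We have $\mu(\bar a)\ge\epsilon$.

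\item \emph{We have $\mu(\kappa)\ge\epsilon$.} Suppose not. Choose $0<t<1$ such that $x^0=\kappa+t(\bar a-\kappa)$ has $\mu(x^0)<\epsilon$. Let $x$ be a rational point of the box very close to $x^0$, and put $\epsilon'=\mu(x)$.

By theorem \ref{local}, $\epsilon'$ is rational and $a[x]\ge\epsilon'$ for $i\gg0$. Let $E'$ minimize $a[x]$. Theorem \ref{sections}, applied to the model of $a[x]$, gives a fixed $m$ with $\varphi_m(E')\ge\epsilon'$. So $a[\kappa_i](E')\ge\epsilon'$ by \eqref{bad}.

On the model of $a[x]$, change the coefficient of each lowered divisor $v_j$ from $1-x_j$ to $1-y_j$. Let $\ell_i(y)$ be the resulting log discrepancy of $E'$. This is an affine function with bounded slopes, and $\ell_i(y)\ge a[y](E')$ by lemma \ref{compare}. A limit $\ell$ of these functions satisfies
\[
\ell(x)=\epsilon',\qquad\ell(\kappa)\ge\epsilon',\qquad\ell(\bar a)\ge\epsilon .
\]
Thus $\ell(x^0)-\ell(x)\ge t(\epsilon-\epsilon')$. This is impossible when $x$ is close enough to $x^0$.

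\item \emph{Making $E$ a divisor of smallest log discrepancy.} By step 2 and theorem \ref{local}(1), $a[\kappa]\ge\epsilon$ for $i\gg0$. By \eqref{bad} and \eqref{lip}, $a[\kappa](E)\to\epsilon$.

Round the central divisors of $a[\kappa]$ at $\epsilon$. We get a function $e\ge\epsilon$ with no value in $(\epsilon,\epsilon+\tau_1)$, where $\tau_1>0$ does not depend on $i$. Put $\T=\{e=\epsilon\}$. Then $E\in\T$ for $i\gg0$.

The vector $\kappa$ may be irrational. Let $x$ be a rational point close to $\kappa$ in the smallest rational affine subspace containing $\kappa$. It lies in the box. Lower $a$ to $\epsilon$ on $\T$, and to $x_j$ at each $v_j\notin\T$. Call the result $e'$.

We claim that $e'\ge\epsilon$. Otherwise lemma \ref{wall} gives an affine function $\ell$ with $\ell(x)<\epsilon\le\ell(\kappa)$. These inequalities bound its constant term, so $\ell$ belongs to a finite set of rational affine functions independent of $i$ and $x$. If $\ell(\kappa)=\epsilon$, then $\ell(x)=\epsilon$ by the choice of the subspace. If $\ell(\kappa)>\epsilon$, then $\ell(x)>\epsilon$ for $x$ close to $\kappa$. This proves the claim, with $x$ independent of $i$.

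\item \emph{The contradiction.} The model of $e'$ is an $\epsilon$-lc WLF pair with coefficients in a fixed finite rational set, and $e'(E)=\epsilon$. Theorem \ref{sections} gives a fixed $m$ with $\varphi_m(E)\ge\epsilon$. This contradicts \eqref{bad}.\qedhere
\end{enumerate}
\end{proof}

\section{$\epsilon$-log canonical complements in higher dimensions}

The strong conjecture is stated in \cite{B04} for arbitrary boundaries, and also for pairs which are $\epsilon$-lc only in codimension two. We do not prove those versions, and we prove nothing in dimension four or more.

Beyond the two surface lemmas, the argument uses dimension three in two main places.
\begin{enumerate}
\item Theorem \ref{local} rests on the fact that Gorenstein terminal threefold singularities are compound Du Val. In higher dimensions its first part contains the ACC conjecture for mlds at most $1$, with finite coefficient sets.
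\item Lemma \ref{terminal} bounds the index of all Weil divisors on a terminal model. No such bound holds in dimension four, even at Gorenstein points, as the quotients $\frac1r(1,-1,1,-1)$ show.
\end{enumerate}
Apart from these inputs, lemma \ref{wall} and proposition \ref{witness} do not use the dimension.

\section{List of notation and terminology}

\begin{tabular}{l p{11.5cm}}
WLF & Weak log Fano, see 1.1.\\
central & A divisor whose image in $Z$ is the point $P$.\\
$h,\ N_0$ & The log discrepancy function and the index of a fixed klt complement.\\
$f,\ \delta$ & The function and the threshold in \eqref{hf}.\\
$e[\kappa]$ & The function $e$ lowered to $\kappa$, see \ref{cap}.\\
$\lambda(\psi,m)$ & The weighted codimension of a contact locus, see 1.4.\\
$\mu(X,B)$ & The smallest log discrepancy of an exceptional divisor.\\
$\varphi_m$ & The best log discrepancy attained in degree $m$, see 1.7.
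\end{tabular}

\end{document}
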